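\documentclass{amsart}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\logcrys}{\textup{log-crys}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rn}{\mathcal{R}_n}
\newcommand{\zz}{\langle z-1\rangle}

\begin{document}

\title[Galois cohomology of Fontaine rings]{Galois cohomology of Fontaine rings in the semi-stable reduction case: a short proof of Lodh's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
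Let $\Spec(R)$ be a small affine scheme of relative dimension $d$ with semi-stable reduction over a complete discrete valuation ring of mixed characteristic with perfect residue field. A theorem of Lodh compares its log-crystalline cohomology with the geometric Galois cohomology of a Fontaine ring, almost and up to $t^dx$-torsion for a certain constant $x$. We give a short proof, which shows that one may take $x=1$. It rests on almost purity and on Taylor's formula in one divided power variable.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
This article gives a short proof of Lodh's local comparison theorem \cite{lodh} between log-crystalline cohomology and Galois cohomology. We first recall the setting. Let $K$ be a complete discretely valued field of characteristic zero, with valuation ring $K^+$ and perfect residue field $k$ of characteristic $p$. Let $R$ be a small semi-stable $K^+$-algebra of relative dimension $d$, let $\bar R$ be its normalization in the universal covering of $R[1/p]$, and let $\Delta$ be the geometric fundamental group. Over the usual divided power base $\Sigma_n$, the log-crystalline cohomology of $\bar R/p$ reduces to a Fontaine ring $A^+_{\log}/p^n$ in degree zero. Pulling back to $\bar R$ gives a map
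\[ H^\ast_{\logcrys}(R/p\,|\,\Sigma_n,\mathscr{O})\to H^\ast(\Delta,A^+_{\log}/p^n), \]
which is the local form of one of the maps in Faltings' approach to $p$-adic Hodge theory \cite{faltings}. Lodh's theorem says that, once scalars are extended to Kato's period ring $B^+_{\log}$, the underlying morphism of complexes is almost a quasi-isomorphism up to $t^dx$-torsion. Here $t$ is the cyclotomic period and $x$ is a constant.

There are two known methods for results of this kind. Both use almost purity to replace $\Delta$ by a quotient $\Z_p^d$, with generators $\sigma_1,\dots,\sigma_d$. The first resolves the Fontaine ring by the de Rham complex of a larger ring $M$, and bounds the Galois cohomology of $M$ by explicit computation. This is the method of \cite{lodh} and, independently, of Andreatta--Brinon \cite{ab}; see also \cite[\S 3.5]{ai} and \cite[\S 6]{tt}. The second is that of Colmez--Nizio\l{} \cite{cn}, Bhatt--Morrow--Scholze \cite[\S 12]{bms} and \v{C}esnavi\v{c}ius--Koshikawa \cite[\S\S 3, 5]{ck}, who aim at finer statements. They embed a lift of $R$ in the period ring by means of coordinates, transport the Galois action to it, and prove there a formula $\sigma_i=\exp(t\,\partial/\partial\log T_i)$. This relates two Koszul complexes. The rest of the period ring is treated separately. The resulting map is defined by coordinates, so to obtain Lodh's theorem one must still identify it with the canonical map; for identifications of this kind see \cite{cn} and \cite{gilles}.

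We borrow the comparison of Koszul complexes from the second method, which is the closest to ours, but we apply it to the divided power variables of $M$. In $M$ the group fixes the lift of $R$, so there is no action to transport, and the only formula needed is Taylor's formula for $z\mapsto qz$. It gives a factorization $\sigma_i-1=\tau_i\partial_i$ on the whole ring attached to the $\Z_p^d$-covering, where $\tau_i$ divides $t$ and the $\partial_i$ satisfy Poincar\'e's lemma. For this covering, the canonical map \emph{itself} is then a quasi-isomorphism followed by a diagonal map whose entries divide $t^d$. Thus there is no second period map to identify. The inductive computations of \cite[\S 3.2]{lodh} are not needed either, nor is the almost \'etale theory of Witt vectors and divided power hulls, and the constant $x$ disappears.

As in the works above, Faltings' Almost Purity Theorem is taken as known. It is our only deep input. We use no result of \cite{lodh}, and we reprove the known preliminaries on Fontaine rings, indicating their origin.

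\subsection*{Overview}
\subsubsection*{\S 1:} We describe Fontaine rings by their universal property, and record some divisibilities in $A_{\cris}$.

\subsubsection*{\S 2:} We recall small algebras and the ring $R_\infty$ obtained by extracting $p$-power roots of the coordinates. Modulo $p$, the Fontaine ring of $\bar R$ is a direct sum of copies of $\bar R/p$. So almost purity applies to it directly, and lets us replace $\bar R$ by $R_\infty$.

\subsubsection*{\S 3:} We write down the canonical map, factor the operators $\sigma_i-1$, and deduce the following (Corollary \ref{final}). Let $\mathfrak a$ be the ideal generated by the elements $[\underline p]^s$, $s>0$; a module is almost zero if $\mathfrak a$ kills it.

\begin{thm}\label{main}
Let $R$ be a small integral $K^+$-algebra of relative dimension $d$ in which $K^+$ is integrally closed, let $n\geq 1$, and let $\Rn$ be a log-smooth lift of $R/p$ over $\Sigma_n$. Then $t^d\mathfrak a$ kills the cohomology of the cone of the canonical morphism
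\[ \gamma:B^+_{\log}\otimes_{\Sigma}\omega^\bullet_{\Rn/\Sigma_n}\to C^\bullet(\Delta,A^+_{\log}/p^n) \]
of the derived category. In particular, $\gamma$ is an almost quasi-isomorphism up to $t^d$-torsion.
\end{thm}

This is \cite[Thm.~0.1, Cor.~3.3]{lodh} with $x=1$; there one has $x=[\underline\pi]$ in the semi-stable case.

\subsection*{Remarks on notation}
\begin{itemize}
\item The prime $p$ is arbitrary, and the integer $n\geq1$ is fixed. We abbreviate ``divided power'' to DP, and angled brackets denote DP-polynomial algebras.
\item $V$ is the valuation ring of $\bar K$ and $\mathfrak m$ is its maximal ideal. We fix a uniformizer $\pi$ of $K^+$, compatible $p$-power roots of $p$ and of $\pi$ in $V$, and compatible primitive roots of unity $\zeta_{p^l}$.
\item $\Sigma_n$ is the DP-hull of $W_n(k)[u]\to K^+/p$, $u\mapsto\pi$, compatible with the divided powers of $p$. Its log-structure is generated by $u$, and $\Sigma=\varprojlim\Sigma_n$.
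\item $C^\bullet(G,-)$ is the complex of continuous cochains. For commuting endomorphisms $f_1,\dots,f_d$ of a module $N$, the Koszul complex $\Kos(f;N)$ is $\bigoplus_{J\subset\{1,\dots,d\}}Ne_J$, with $e_J=\bigwedge_{i\in J}e_i$ and differential $\sum_i f_i\,e_i\wedge(-)$. If the coefficients form a complex, we take total complexes.
\end{itemize}

\section{Fontaine rings as universal thickenings}
The material of this section is due to Fontaine \cite{font} and Kato \cite[\S 3]{kato}.

\subsection{Reminder on thickenings}
\subsubsection{}\label{thick}
By a \emph{thickening} we mean an exact closed immersion $U\hookrightarrow Y$ of schemes with integral log-structures, such that $p^n\mathscr O_Y=0$ and the ideal $I$ of $U$ contains $p$ and carries divided powers compatible with those of $p$. For sections $a$ of $I$ and $b$ of $\mathscr O_Y$ we have
\begin{equation}\label{power}
(b+a)^{p^n}=\sum_j p^n(p^n-1)\cdots(p^n-j+1)\,a^{[j]}b^{p^n-j}=b^{p^n}.
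\end{equation}
So $I$ is a nil ideal and the group $1+I$ is killed by $p^n$.

The local lifts to $\mathcal M_Y$ of a section of the log-structure $\mathcal M_U$ form a torsor under $1+I$. Hence, if $P$ is a uniquely $p$-divisible monoid, \emph{every homomorphism $P\to\mathcal M_U$ lifts uniquely to a homomorphism $P\to\mathcal M_Y$}. We denote the lift by $m\mapsto[m]$; the section $[m]$ is the $p^n$th power of any local lift of $m^{1/p^n}$.

We shall also use that divided powers extend uniquely along flat ring homomorphisms \cite[3.22]{bo}.

\subsubsection{}\label{poincare}
On $(\Z/p^n)\langle z_1-1\rangle$ the operator $\partial/\partial z_1$ sends $(z_1-1)^{[j]}$ to $(z_1-1)^{[j-1]}$, and $z_1$ is a unit. So $z_1\partial/\partial z_1$ is a split surjection with kernel $\Z/p^n$. For a $\Z/p^n$-module $N$ put
\[ N\zz:=N\otimes(\Z/p^n)\langle z_1-1,\dots,z_d-1\rangle . \]
Taking tensor products we obtain \emph{Poincar\'e's lemma}: the inclusion of $N$ in the Koszul complex of the operators $z_i\partial/\partial z_i$ on $N\zz$ is a homotopy equivalence.

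\subsection{The universal property}
\subsubsection{}\label{hyp}
Let $S\supset V$ be a normal domain such that the Frobenius $F$ is surjective on $S/p$. Let $P$ be a uniquely $p$-divisible submonoid of $S\setminus\{0\}$ containing the $\pi^s$, $s\in\N[1/p]$. We give $S/p$ the log-structure associated to $P$. Let $S^\flat=\varprojlim_F S/p$, a perfect ring with elements $s=(s^{(0)},s^{(1)},\dots)$, and put $\underline p=(p,p^{1/p},\dots)\in S^\flat$. By normality, the sequences
\[ 0\to S/p^{1-1/p^l}\xrightarrow{\ p^{1/p^l}\ }S/p\xrightarrow{\ F^l\ }S/p\to0\qquad(l\geq1) \]
are exact. Take the limit along Frobenius on the first two terms. As $F$ kills $p^{1-1/p^l}$, both limits are $S^\flat$. Thus $\underline p$ is not a zero divisor and $S^\flat/\underline p=S/p$. Define
\[ A_0(S):=W_n(S^\flat)\otimes_{\Z[X]}\Z\langle X\rangle\quad(X\mapsto[\underline p]),\qquad A(S):=A_0(S)\langle w-1\rangle . \]
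Both rings receive the log-structure associated to $P\ni m\mapsto[(m,m^{1/p},\dots)]$.

The ring $S^\flat$ is torsion free over $\F_p[X]$, because polynomials with non-zero constant term become units. By the local flatness criterion, $W_n(S^\flat)$ is flat over $(\Z/p^n)[X]$. Hence $A_0(S)$ is flat over $(\Z/p^n)\langle X\rangle$. It follows that $A_0(S)$ and $A(S)$ are thickenings of $S/p$, and are flat over $\Z/p^n$. Moreover $\F_p\langle X\rangle$ is free over $\F_p[X]/X^p$ on the $X^{[pi]}$, so
\begin{equation}\label{modp}
A(S)/p=\bigoplus_{i,j\geq0}(S^\flat/\underline p^{\,p})\,X^{[pi]}(w-1)^{[j]},\qquad\text{and}\quad S^\flat/\underline p^{\,p}\cong S/p\ \text{ via }\ s\mapsto s^{(1)}.
\end{equation}

\begin{prop}\label{universal}
The formula $u=w[\pi]$ makes $A(S)$ a thickening over $\Sigma_n$. If $U\hookrightarrow Y$ is any thickening over $\Sigma_n$, then every morphism $U\to\Spec(S/p)$ of log-schemes over $\Sigma_n$ extends uniquely to a morphism $Y\to\Spec A(S)$ of thickenings over $\Sigma_n$. In particular,
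\[ A(S)=H^0_{\logcrys}(S/p\,|\,\Sigma_n,\mathscr O). \]
\end{prop}
\begin{proof}
First forget $\Sigma_n$. The Witt polynomial $\sum_{i\leq n}p^ia_i^{p^{n-i}}$ defines a homomorphism $W_{n+1}(\mathscr O_Y)\to\mathscr O_Y$. It factors through $W_n(\mathscr O_U)$, since $p^n=0$ and $I$ has divided powers. Composing with the map induced by $s\mapsto s^{(n)}$, we get a homomorphism $W_n(S^\flat)\to\mathscr O_Y$ lifting $S/p\to\mathscr O_U$. It sends $[s]$ to the $p^n$th power of any local lift of $s^{(n)}$. By \eqref{power} every lift must do so, hence the lift is unique. It sends $[\underline p]$ into $I$, so it extends uniquely to a DP-homomorphism on $A_0(S)$. This is compatible with the unique lift $P\to\mathcal M_Y$ of \ref{thick}. So there is exactly one extension $Y\to\Spec A_0(S)$.

In the same way $\mathscr O_Y$ is uniquely a $W_n(k)$-algebra. To place $Y$ over $\Sigma_n$ is therefore to lift the section $\pi$ of $\mathcal M_U$ to a section $u$ of $\mathcal M_Y$. Such a lift is $w[\pi]$ for a unique section $w$ of $1+I$, and to give $w$ is to extend $A_0(S)\to\mathscr O_Y$ to a DP-homomorphism on $A(S)$.
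\end{proof}

\subsection{Some constants}
\subsubsection{}
Take $S=V$ and $P=\pi^{\N[1/p]}$, and put $B:=A(V)$. The limits over $n$ of $A_0(V)$ and $A(V)$ are Fontaine's $A_{\cris}$ and Kato's $B^+_{\log}$. Our constructions are flat over $\Z/p^n$ and commute with reduction from $n+1$ to $n$. So these limits are $p$-torsion free, and $B=B^+_{\log}/p^n$. Let $\underline 1=(1,\zeta_p,\zeta_{p^2},\dots)\in V^\flat$ and put
\[ q^s:=[\underline 1^s]\quad(s\in\Z[1/p]),\qquad \mu:=q-1,\qquad t:=\log q=\sum_{j\geq1}(-1)^{j-1}(j-1)!\,\mu^{[j]}. \]
The next lemma is classical; compare \cite[Prop.~1.2]{lodh} and \cite[\S 5.14]{ck}.

\begin{lemma}\label{constants}
\begin{enumerate}[(i)]
\item In $B$ we have $\mu^{[j]}=\mu b_j$, where $b_1=1$, the $b_j$ with $j\geq2$ are nilpotent, and $b_j=0$ for large $j$. In particular, $t$ is a unit multiple of $\mu$.
\item If $s\in\Z[1/p]\setminus\Z$, then $\mu=(q^s-1)\nu_s$ with $\nu_s\in B$ nilpotent.
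\end{enumerate}
\end{lemma}
\begin{proof}
(i): Since $(\zeta_p-1)^{p-1}\in pV$, the image of $\mu^{p-1}$ in $V^\flat/\underline p^{\,p}$ is zero. So $\eta:=\mu^{p-1}/p$ lies in $A_{\cris}$. Let $l=\lfloor (j-1)/(p-1)\rfloor$. As $v_p(j!)\leq l$, the element $b_j:=\mu^{j-1}/j!$ lies in $\eta^lA_{\cris}$. Fontaine's map $\theta:A_{\cris}\to\hat V$ kills $\mu$, and $\hat V$ is torsion free. Hence $\theta$ kills $\eta$ and the $b_j$ with $j\geq2$. Their images in $B$ thus lie in the nil ideal $\ker(B\to V/p)$, and (i) follows.

(ii): Write $s=a/p^l$ with $p\nmid a$ and $l\geq1$. Choose $c>0$ with $ac\equiv1\bmod p^n$. Since $q^{p^n}=1$ in $B$, we have $(q^s)^{cp^l}=q$, and we may take $\nu_s=\sum_{0\leq j<cp^l}q^{js}$. Its image in $V/p$ is $\sum_j\zeta_{p^l}^{aj}=0$, so it is nilpotent.
\end{proof}

\section{Almost \'etale descent}

\subsection{Reminder on almost purity}
\subsubsection{}\label{small}
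A $K^+$-algebra $R$ is \emph{small} if it is \'etale over
\[ O:=K^+[T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}]/(T_0\cdots T_r-\pi) \]
for some $0\leq r\leq d$. Its log-structure is generated by $T_0,\dots,T_r$. Good reduction (the case $c=1$ of \cite{lodh}) is the case $r=0$. From now on $R$ is as in Theorem \ref{main}. We assume that $R/p\neq0$, since otherwise both complexes in the theorem vanish.

Let $P$ be the monoid of monomials $T_0^{s_0}\cdots T_d^{s_d}$ with $s_i\in\Z[1/p]$ and $s_0,\dots,s_r\geq0$. We embed it in $\bar K[T_1^{\pm1/p^\infty},\dots,T_d^{\pm1/p^\infty}]$ by setting $T_0^s=\pi^s(T_1\cdots T_r)^{-s}$. Then
\begin{equation}\label{monomials}
P=\coprod_{a\in\Z[1/p]^d}\pi^{\N[1/p]}\,m_a,\qquad m_a:=\pi^{h(a)}T_1^{a_1}\cdots T_d^{a_d},\quad h(a):=\max(0,-a_1,\dots,-a_r).
\end{equation}
Define
\[ O_\infty:=\bigoplus_a Vm_a,\qquad \tilde R:=R\otimes_{K^+}V,\qquad R_\infty:=R\otimes_OO_\infty . \]
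(The last ring is called $\tilde R_\infty$ in \cite{lodh}.) By Lemma \ref{domain}, $R_\infty$ is a normal domain. Kummer theory gives $\Delta_\infty:=\Gal(R_\infty[1/p]/\tilde R[1/p])\cong\Z_p^d$. Its $i$th generator $\sigma_i$ multiplies $T_i^{1/p^l}$ by $\zeta_{p^l}$, and fixes the roots of $T_j$ for $j\neq0,i$.

Let $\bar R\supset R_\infty$ be the normalization of $R$ in a universal pro-finite \'etale covering of $R[1/p]$. Put $\Delta:=\Gal(\bar R[1/p]/\tilde R[1/p])$ and $\Delta_0:=\ker(\Delta\to\Delta_\infty)$.

\begin{thm}[Faltings {\cite[\S 2]{faltings}}]\label{purity}
Let $S$ be the normalization of $R_\infty$ in a connected finite \'etale Galois covering of $R_\infty[1/p]$, with group $G$. Then $S$ is almost \'etale over $R_\infty$. In particular, $\mathfrak m$ multiplies the diagonal idempotent of $(S\otimes_{R_\infty}S)[1/p]$ into the image of $S\otimes_{R_\infty}S$.
\end{thm}

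We use only the last assertion. It says that for each $\varepsilon\in\mathfrak m$ there are finitely many $x_j,y_j\in S$ with
\begin{equation}\label{idempotent}
\sum_jx_jy_j=\varepsilon,\qquad\sum_jx_j\,g(y_j)=0\quad(g\in G,\ g\neq1).
\end{equation}
The following consequences go back to Faltings; for (ii) compare \cite[Thm.~3.5.13]{gr} and \cite[Cor.~2.2]{lodh}.

\begin{cor}\label{consequences}
\begin{enumerate}[(i)]
\item $\mathfrak m$ kills the cohomology of the cone of $R_\infty/p\to C^\bullet(\Delta_0,\bar R/p)$.
\item The Frobenius is surjective on $R_\infty/p$ and on $\bar R/p$.
\end{enumerate}
\end{cor}
\begin{proof}
The ring $\bar R$ is the union of rings $S$ as in the theorem, and $S^G=R_\infty$ by normality. Write $\Tr=\sum_{g\in G}g$.

(i): By \eqref{idempotent}, $\varepsilon=\sum_jx_j\Tr(y_j)$. Taking norms, $\varepsilon^{|G|}$ is a homogeneous polynomial in the $\Tr(y_j)$ with coefficients in $R_\infty$, so it lies in the ideal $\Tr(S)$. As $\varepsilon$ is arbitrary, $\mathfrak m\subset\Tr(S)$. Traces kill $H^i(G,S)$ for $i>0$. Hence $\mathfrak m$ kills $H^i(\Delta_0,\bar R)$ for $i>0$, while $H^0(\Delta_0,\bar R)=R_\infty$. Conclude by the exact sequence $0\to\bar R\xrightarrow{p}\bar R\to\bar R/p\to0$ and the equality $\mathfrak m^2=\mathfrak m$.

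(ii): The assertion is clear for $O_\infty/p$. It passes to the \'etale algebra $R_\infty/p$, whose relative Frobenius is an isomorphism. Now choose $\varepsilon$ with $\varepsilon^{2p}=p$, and let $b\in S$. Raise the equations \eqref{idempotent} to the $p$th power, multiply by $g(b)$ and sum over $G$. This gives
\[ \varepsilon^pb\equiv\sum_jx_j^p\Tr(y_j^pb)\pmod{pS}. \]
The traces are $p$th powers modulo $p$, so $\varepsilon^pb=c^p+pb'$ with $b',c\in S$. Then $b=c_1^p+\varepsilon^pb'$, where $c_1=c/\varepsilon$ lies in $S$ by normality. Likewise $b'\equiv c_2^p\bmod\varepsilon^p$, and so $b\equiv(c_1+\varepsilon c_2)^p\bmod p$.
\end{proof}

\subsection{Descent for Fontaine rings}
\subsubsection{}
We may now apply \ref{hyp} to $R_\infty$ and $\bar R$, with the monoid $P$. The resulting log-structures are those of \cite{lodh} (see \ref{logconv}). Put
\[ A_\infty:=A(R_\infty),\qquad A:=A(\bar R). \]
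By definition $A^+_{\log}$ is the limit over $n$ of the rings $A$, so $A=A^+_{\log}/p^n$. The group $\Delta$ multiplies the elements of $P$ by roots of unity. It therefore acts on the log-schemes, and $B$-linearly on $A$ and $A_\infty$; on $A_\infty$ it acts through $\Delta_\infty$. These modules are discrete, because $A(S)$ is generated over $B$ by the $[s]$, and $[s]\in A(S)$ depends only on $s^{(n)}$.

Since $\mathfrak a^2=\mathfrak a$, almost zero $B$-modules are stable under extensions. The d\'evissage below is standard; compare \cite[\S 2.1]{tt}.

\begin{prop}\label{descent}
The inflation map $C^\bullet(\Delta_\infty,A_\infty)\to C^\bullet(\Delta,A)$ is an almost quasi-isomorphism.
\end{prop}
\begin{proof}
By the Hochschild--Serre spectral sequence, it is enough to prove the same for $A_\infty\to C^\bullet(\Delta_0,A)$. By flatness over $\Z/p^n$ we may reduce modulo $p$. By \eqref{modp}, the map then becomes a direct sum of copies of $R_\infty/p\to C^\bullet(\Delta_0,\bar R/p)$, on which $[\underline p]^s$ acts as $p^{s/p}$. Apply Corollary \ref{consequences} (i).
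\end{proof}

\section{Comparison with de Rham cohomology}

\subsection{The canonical morphism}
\subsubsection{}
Let
\[ \Theta:=\Sigma_n[T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}]/(T_0\cdots T_r-u). \]
Log-smooth lifts of an affine log-scheme are unique up to isomorphism \cite[3.14]{log}. (This applies to our nil ideal, since the lifts are finitely presented.) So we may assume that $\Rn$ is the \'etale $\Theta$-algebra lifting $R/p$, with log-structure generated by $T_0,\dots,T_r$. Write $\omega^\bullet=\omega^\bullet_{\Rn/\Sigma_n}$ for its logarithmic de Rham complex. The module $\omega^1$ has basis $\dlog T_1,\dots,\dlog T_d$.

Let $S$ be $R_\infty$ or $\bar R$, and let $U\hookrightarrow Y$ be as in Proposition \ref{universal}. By \'etaleness, to place $Y$ over $\Rn$ is to place it over $\Theta$. This means lifting $T_0,\dots,T_d$ to sections of $\mathcal M_Y$ with $T_0\cdots T_r=u$. Such lifts are given by
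\begin{equation}\label{coordinates}
T_i=z_i^{-1}[T_i]\quad(1\leq i\leq d),\qquad T_0=wz_1\cdots z_r[T_0],
\end{equation}
where $z_1,\dots,z_d$ are arbitrary, uniquely determined sections of $1+I$. So $A(S)\zz$ is the final object of the log-crystalline site of $S/p$ over $\Rn$. We obtain the familiar description (compare \cite[Prop.~3.2]{lodh})
\[ M:=H^0_{\logcrys}(\bar R/p\,|\,\Rn,\mathscr O)=A\zz,\qquad M_\infty:=H^0_{\logcrys}(R_\infty/p\,|\,\Rn,\mathscr O)=A_\infty\zz . \]
These are algebras over
\[ D:=B\otimes_{\Sigma_n}\Rn, \]
and $\Delta$ acts on them $D$-linearly. On the sections $[m]$ of the log-structure, hence on the $z_j$, it acts through $\Delta_\infty$. The description of $[m]$ in \ref{thick} and \eqref{coordinates} give
\begin{equation}\label{action}
\sigma_i[m_a]=q^{a_i}[m_a],\qquad\sigma_iz_i=qz_i,\qquad\sigma_iz_j=z_j\quad(j\neq i).
\end{equation}
As $q^{p^n}=1$, the modules $M$ and $M_\infty$ are discrete.

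\subsubsection{}\label{canonical}
Let $\nabla_i$ be the $A(S)$-linear operator $-z_i\partial/\partial z_i$ on $A(S)\zz$, and put $\nabla=\sum_i\nabla_i\otimes\dlog T_i$. By \eqref{coordinates}, $\nabla$ extends the differential of $\Theta$, hence that of $\Rn$. By \eqref{action}, it commutes with $\Delta$. It is the crystalline connection used in \cite[\S 3.1.2]{lodh}. Indeed, that connection measures the effect of moving the structure map to first order, by $T_i\mapsto T_i(1+\dlog T_i)$. This fixes $A(S)$ and the $[T_i]$, respects divided powers, and sends $z_i$ to $z_i(1-\dlog T_i)$.

By Poincar\'e's lemma \ref{poincare}, the complex $M\otimes_{\Rn}\omega^\bullet$ is a resolution of $A$. The canonical morphism $\gamma$ is defined, as in \cite{lodh}, by the diagram
\[ B\otimes_{\Sigma_n}\omega^\bullet\longrightarrow C^\bullet(\Delta,M\otimes_{\Rn}\omega^\bullet)\xleftarrow{\ \sim\ }C^\bullet(\Delta,A). \]
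The same diagram for $\Delta_\infty$, $M_\infty$ and $A_\infty$ defines a morphism $\gamma_\infty$, and $\gamma$ is $\gamma_\infty$ followed by inflation.

\subsection{Factorization of the Galois action}
\subsubsection{}
We first split $M_\infty$ according to the fractional parts of exponents, as Faltings does for $R_\infty$. Let $\Lambda=(\Z[1/p]\cap[0,1))^d$.

\begin{prop}\label{splitting}
There are $D$-submodules $N_\alpha\subset M_\infty$ for $\alpha\in\Lambda$, stable under the $\nabla_i$, such that $N_0=D$, the element $\sigma_i$ acts on $N_\alpha$ as $q^{\alpha_i}$, and multiplication gives an isomorphism
\[ \bigoplus_{\alpha\in\Lambda}N_\alpha\zz\cong M_\infty . \]
\end{prop}
\begin{proof}
\underline{Step 1:} We give a presentation of $M_\infty$. Let $E$ be the quotient of the monoid algebra $B[P]$ in which each $\pi^s\in P$ is identified with $[\pi^s]\in B$. Write $[m]$ for the class of $m\in P$. By \eqref{monomials}, $E$ is free over $B$ on the $[m_a]$, and $E\otimes_BV/p=O_\infty/p$. The formulas \eqref{coordinates} make $E\zz$ a $\Theta$-algebra. We claim that the natural map
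\[ M':=\Rn\otimes_\Theta E\zz\to M_\infty \]
is an isomorphism.

The ring $M'$ is flat over $B\zz$. With the log-structure associated to $P$, it is therefore a thickening of $\Rn\otimes_\Theta O_\infty/p=R_\infty/p$, and it lies over $\Rn$ by \eqref{coordinates}. Let $U\hookrightarrow Y$ be any object of the log-crystalline site of $R_\infty/p$ over $\Rn$. A morphism $Y\to\Spec M'$ of this site is prescribed on $\Rn$. It is prescribed on $B$ by Proposition \ref{universal}, on $P$ by \ref{thick}, and then on the $z_i$ by \eqref{coordinates}. These prescriptions respect the identifications defining $E$ and agree on $\Theta$, so they do define a morphism. Thus $\Spec M'$ is the final object, which proves the claim.

\underline{Step 2:} For $\alpha\in\Lambda$ put
\[ E_\alpha:=\bigoplus_{b\in\Z^d}B\cdot z^{-b}[m_{\alpha+b}]\subset E\zz . \]
As the $z_i$ are units, $E\zz=\bigoplus_\alpha E_\alpha\zz$. By \eqref{monomials}, $E_0E_\alpha\subset E_\alpha$. The ring $\Theta$ is free over $\Sigma_n$ on the monomials
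\[ T_0^{h(b)}\prod_{1\leq i\leq r}T_i^{b_i+h(b)}\prod_{i>r}T_i^{b_i}\qquad(b\in\Z^d), \]
and these map to $w^{h(b)}z^{-b}[m_b]$. Since $w$ is a unit, $B\otimes_{\Sigma_n}\Theta\cong E_0$. So the decomposition is $\Theta$-linear, and we take $N_\alpha=\Rn\otimes_\Theta E_\alpha$. On $z^{-b}[m_{\alpha+b}]$ the operator $\sigma_i$ acts as $q^{\alpha_i}$, and $\nabla_i$ acts as $b_i$. The remaining assertions follow, since $\sigma_i$ is $D$-linear and $\nabla_i$ is a derivation preserving $D$.
\end{proof}

\subsubsection{}
The next statement is the heart of the proof.

\begin{thm}\label{factor}
There are $D$-linear endomorphisms $\partial_i,\tau_i,\tau_i'$ \textup{(}$1\leq i\leq d$\textup{)} of $M_\infty$, commuting with one another and with the $\nabla_j$, such that
\begin{enumerate}[(i)]
\item $\sigma_i-1=\tau_i\partial_i$ and $\tau_i\tau_i'=t$;
\item $\Kos(\partial;M_\infty)$ is a resolution of $D$.
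\end{enumerate}
\end{thm}
\begin{proof}
We work on one summand $N_\alpha\zz=N_\alpha\otimes_BB\zz$. Let $\delta_i=1\otimes z_i\partial/\partial z_i$. Thus $\delta_i$ treats $N_\alpha$ as constants, whereas $\nabla_i$ treats $A_\infty$ as constants. By the Leibniz rule $\nabla_j=(\nabla_j|_{N_\alpha})\otimes1-\delta_j$, so $\delta_i$ commutes with $\nabla_j$. We shall choose $\partial_i,\tau_i,\tau_i'$ in $B[\delta_i]$, which ensures the linearity and the commutation properties.

For a DP-polynomial $f$ in $z_i-1$ we have Taylor's formula
\[ f(qz_i)=f(z_i+\mu z_i)=\sum_{j\geq0}\mu^{[j]}z_i^j(\partial/\partial z_i)^jf . \]
(For $f=(z_i-1)^{[l]}$ this is the addition rule for divided powers.) Also $z_i^j(\partial/\partial z_i)^j=\delta_i(\delta_i-1)\cdots(\delta_i-j+1)$. Hence, by \eqref{action} and Lemma \ref{constants} (i),
\[ \sigma_i=q^{\alpha_i}(1+\mu Q_i\delta_i),\qquad Q_i:=1+\sum_{j\geq2}b_j(\delta_i-1)\cdots(\delta_i-j+1). \]
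The last sum is finite with nilpotent coefficients, so $Q_i$ is a unit of $B[\delta_i]$.

If $\alpha_i=0$, take $\partial_i=\delta_i$ and $\tau_i=\mu Q_i$. If $\alpha_i\neq0$, take $\partial_i=1$ and
\[ \tau_i=\sigma_i-1=(q^{\alpha_i}-1)(1+q^{\alpha_i}\nu_{\alpha_i}Q_i\delta_i), \]
where the second factor is a unit by Lemma \ref{constants} (ii). In both cases $\tau_i$ divides $\mu$, hence $t$, in $B[\delta_i]$. This defines $\tau_i'$ and proves (i). If $\alpha\neq0$, then some $\partial_i$ is the identity, so the Koszul complex of the summand is acyclic. If $\alpha=0$, it resolves $N_0=D$ by Poincar\'e's lemma. This proves (ii).
\end{proof}

\subsubsection{}
Recall that the Koszul complex of $\sigma_1-1,\dots,\sigma_d-1$ is a free resolution of $\Z_p$ over $\Z_p[[\Delta_\infty]]$. So for discrete $\Delta_\infty$-modules $N$ killed by $p^n$, there is a functorial quasi-isomorphism between $C^\bullet(\Delta_\infty,N)$ and $\Kos(\sigma-1;N)$, compatible with the inclusions of $N^{\Delta_\infty}$ (see e.g.\ \cite[\S 4.2]{cn}). We can now prove Theorem \ref{main}.

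\begin{cor}\label{final}
The cohomology of the cone of $\gamma_\infty$ is killed by $t^d$, and that of the cone of $\gamma$ is killed by $t^d\mathfrak a$.
\end{cor}
\begin{proof}
The operators of Theorem \ref{factor} act on the complex $M_\infty\otimes_{\Rn}\omega^\bullet$. Consider
\[ B\otimes_{\Sigma_n}\omega^\bullet\xrightarrow{\ \iota\ }\Kos(\partial;M_\infty\otimes_{\Rn}\omega^\bullet)\xrightarrow{\ f\ }\Kos(\sigma-1;M_\infty\otimes_{\Rn}\omega^\bullet), \]
where $\iota$ is the inclusion in Koszul degree zero, and $f$ is $\prod_{i\in J}\tau_i$ on the component $e_J$. By Theorem \ref{factor} (ii), $\iota$ is a quasi-isomorphism, because $\omega^\bullet$ is bounded and its terms are free over $\Rn$. By Theorem \ref{factor} (i), $f$ is a morphism of complexes. It is the identity in Koszul degree zero, so $f\iota$ is the natural inclusion of an invariant subcomplex. By \ref{canonical}, $f\iota$ therefore represents $\gamma_\infty$.

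Define $g$ in the direction opposite to $f$ as $t^{d-|J|}\prod_{i\in J}\tau_i'$ on the component $e_J$. It is a morphism of complexes because $\tau_i'(\sigma_i-1)=t\partial_i$, and we have $fg=t^d$ and $gf=t^d$. Hence $g$ defines a homotopy from $t^d$ to zero on the cone of $f$. This proves the first assertion.

The cones of $\gamma_\infty$, of $\gamma$ and of inflation form a distinguished triangle. So the second assertion follows from Proposition \ref{descent}.
\end{proof}

\subsubsection{Remark}
The same factorization shows that
\[ t\cdot H^0(\Delta_\infty,M_\infty)\subset D,\qquad t\cdot H^j(\Delta_\infty,M_\infty)=0\quad(j>0), \]
where \cite[Thms.~3.1, 3.2]{lodh} have $t^dx$ and $t^d$. Indeed, on a summand with $\alpha_i\neq0$, the operator $\sigma_i-1$ kills the cohomology and divides $t$. For $\alpha=0$ the complex is isomorphic to $\Kos(t\delta;D\zz)$. There the homotopy of \ref{poincare} shows that $t$ is homotopic to $t$ times the projection onto $D$.

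\section{Appendix: two verifications}

\subsection{Integrality of the tower}
The idea of looking at a fibre in characteristic $p$ comes from Ramero's proof of \cite[Prop.~4.1]{lodh}.

\begin{lemma}\label{domain}
In the situation of \ref{small}, $\tilde R$ and $R_\infty$ are normal domains.
\end{lemma}
\begin{proof}
The ring $O_l:=\bigoplus_{a\in p^{-l}\Z^d}Vm_a$ is the intersection of $\bigoplus_a VT^a$ and of the rings $\bigoplus_a V\pi^{-a_i}T^a$ for $1\leq i\leq r$. These are Laurent polynomial rings over $V$, so $O_l$ is normal. Hence so is the \'etale $O_l$-algebra $R_l:=R\otimes_OO_l$. It embeds in the noetherian ring $R_l[1/p]$, so it is a finite product of normal domains.

As $R$ is normal and $K^+$ is integrally closed in $R$, the field $K$ is algebraically closed in the fraction field of $R$. So $R_0=\tilde R$ is a domain. Each factor of $R_l$ is integral over $\tilde R$, and contains $\tilde R$ because $R_l[1/p]$ is \'etale over $\tilde R[1/p]$. Fix a prime $\mathfrak p\ni p$ of $\tilde R$. Each factor then has a prime above $\mathfrak p$. But $R_l$ has only one such prime, since all $p^l$th powers in $R_l/p$ come from $\tilde R/p$. So $R_l$ is a normal domain, and so is $R_\infty=\bigcup_lR_l$.
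\end{proof}

\subsection{Agreement of log-structures}\label{logconv}
Let $S$ be $R_\infty$ or $\bar R$. The log-structure of \cite[\S 2.2.5]{lodh} consists of the local sections $f$ of $\mathscr O_{\Spec S}$ such that some $f^{p^l}$ is a unit times a monomial in $T_0,\dots,T_r$. We check that $P$ is a chart for it.

A strict localization $S'$ of $S$ is a normal domain, and is an integral extension of the corresponding strict localization $R'$ of $R$. Suppose that $f^{p^l}$ is a unit times $m\in P$. Then $f/m^{1/p^l}$ and its inverse are integral over $S'$, so $f$ is a unit times $m^{1/p^l}$. Suppose next that two fractional monomials in the non-invertible $T_i$ differ by a unit of $S'$. Then their $p^l$th powers, for large $l$, differ by a unit of $R'$. These $T_i$ are pairwise non-associate primes of the regular local ring $R'$, so the two monomials are equal.

\end{document}
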